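\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}

\title{Scalar Frobenius groups of order $3p^k$ are CI exactly when $k\le 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a CI-group if isomorphic undirected Cayley graphs of the group
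are always related by a group automorphism. Li, Lu and P\'alfy showed that a
non-abelian CI-group of odd order has a direct factor $E(M,3)=M\rtimes\Z_3$, where
$\Z_3$ acts on the abelian group $M$ by a fixed-point-free power map.

We decide the CI property for these groups when $M$ has prime-power order: for
every prime $p\equiv1\pmod 3$, the group $E(\Z_p^k,3)$ is a CI-group if and only if
$k\le3$. This classifies the non-abelian CI-groups of odd order with two prime
divisors. It also shows that $M$ has rank at most $3$ whenever $E(M,3)$ lies in a
CI-group. The previous bound on the rank grew linearly with $p$.
\end{abstract}

\maketitle

\section{Introduction}

The problem of classifying the finite CI-groups goes back to Babai~\cite{Babai} and
to Babai and Frankl~\cite{BF}. It has been solved for cyclic groups~\cite{Muz97},
and in general it has been reduced to a short list of families. This paper concerns
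the only non-abelian family of odd order on that list.

For a finite group $R$ and a subset $X=X^{-1}$ of $R\setminus\{1\}$, the Cayley
graph $\Cay(R,X)$ has vertex set $R$ and edges $\{g,gx\}$ with $x\in X$. We call $R$
a \emph{CI-group} if $\Cay(R,X)\cong\Cay(R,X')$ implies that some automorphism of $R$
maps $X$ to $X'$. The same condition for Cayley digraphs defines \emph{DCI-groups}.
Subgroups of CI-groups are CI-groups~\cite{BF}.

Let $M\ne1$ be an abelian group of squarefree exponent whose prime divisors are all
congruent to $1$ modulo $3$. We write $E(M,3)$ for a group $M\rtimes\langle z\rangle$
in which $z$ has order $3$ and acts on $M$ by a fixed-point-free power map. For
$M=\Z_p^k$ this means that $z$ acts as a scalar, and the group is unique up to
isomorphism.

\begin{thm}[Li, Lu, P\'alfy~\cite{LLP}]\label{LLP}
A non-abelian CI-group of odd order has the form $H\times E(M,3)$, where $H$ is
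abelian and the two factors have coprime orders.
\end{thm}

Our main theorem decides which of these groups are CI-groups when only two primes
divide the order.

\begin{thm}\label{main}
Let $p\equiv1\pmod3$ be prime and let $k\ge1$. Then $E(\Z_p^k,3)$ is a CI-group if
and only if $k\le3$.
\end{thm}

\begin{cor}\label{maincor}
\leavevmode
\begin{enumerate}
\item If a CI-group contains $E(M,3)$, then $M$ has rank at most $3$. In particular,
the derived subgroup of a CI-group of odd order can be generated by three elements.
\item The non-abelian CI-groups of odd order with exactly two prime divisors are the
groups $E(\Z_p^k,3)$ with $p\equiv1\pmod3$ and $k\in\{1,2,3\}$.
\end{enumerate}
\end{cor}

The case $k=1$ of Theorem~\ref{main} is proved in~\cite{LLP}. As far as we know, no
case with $k\ge2$ was known to be CI, and the only restriction on $k$ came from the
subgroup $\Z_p^k$. Somlai~\cite{Somlai} proved that $\Z_p^{2p+3}$ is not CI for
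$p>3$, and an improvement to $2p+2$ is reported in~\cite{Palfy}.
Dobson~\cite{Dobson18} excluded certain direct products of $E(\Z_p,3)$ with groups of
even order.

The closest earlier result concerns groups in which the acting element inverts $M$.
Dobson, Muzychuk and Spiga~\cite{DMS} showed that a nontrivial Sylow subgroup of odd
order in a generalised dihedral CI-group has prime order or order $9$. Kov\'acs and
Somlai~\cite{KS} then proved that dihedral groups of squarefree order are DCI.
Theorem~\ref{main} shows that an action of order $3$ also forces bounded rank, but
that ranks $2$ and $3$ occur for every admissible prime. The groups $E(M,3)$ are never
DCI, since no automorphism maps $z$ to $z^{-1}$, so they are not covered by the work on
DCI-groups surveyed in~\cite{Palfy}.

The counterexample for $k=4$ is explicit. Most of the paper is devoted to $k=3$. We
first replace an arbitrary isomorphism by a triangular one, and then replace the
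triangular isomorphism by an affine map. The first step depends on the classification
of finite simple groups, through Theorem~\ref{facts}(1).

\section{Preliminaries: notation and invariant partitions}

Permutations act on the left.

\begin{notn}\label{notn1}
We use the following notation throughout.
\begin{itemize}
\item $p\equiv1\pmod3$ is prime, $\F=\F_p$, and $\omega\in\F^*$ has order $3$.
\item $V=\F^k$, $\Omega=\Z_3\times V$ and $\Omega_i=\{i\}\times V$. The groups $V$ and
$\GL(V)$ act on the second coordinate of $\Omega$.
\item For $\eta\in\{\omega,\omega^2\}$ we put $z_\eta(i,u)=(i+1,\eta u)$ and
$R_\eta=\langle V,z_\eta\rangle$. This group is regular on $\Omega$ and isomorphic to
$E(\Z_p^k,3)$. We write $z=z_\omega$ and $R=R_\omega$.
\item For $D=-D\subseteq V\setminus\{0\}$ and $S\subseteq V$, the graph
$\Gamma_\eta(D,S)$ on $\Omega$ is defined by
\[
(i,u)\sim(i,v)\iff v-u\in\eta^iD,\qquad (i+1,u)\sim(i+2,v)\iff v-u\in\eta^iS.
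\]
These are all of the $R_\eta$-invariant graphs.
\item Pairs $(D,S)$ and $(D',S')$ are \emph{equivalent} if $D'=AD$ and $S'=AS+b$ for
some $A\in\GL(V)$ and $b\in V$.
\item For $F\in\Sym(V)$ we put $\hat F(i,\omega^iu)=(i,\omega^iF(u))$. These are exactly
the permutations that fix each $\Omega_i$ and commute with $z$.
\item $\delta=\omega^2-\omega$ and $m(u,v)=(\omega^2v-\omega u)/\delta$, for $u,v$ in
any vector space over $\F$.
\end{itemize}
\end{notn}

\begin{lem}\label{criterion}
The group $R$ is CI if and only if $\Gamma_\omega(D,S)\cong\Gamma_\omega(D',S')$ always
implies that $(D,S)$ and $(D',S')$ are equivalent. Also, the map
$\iota(i,u)=(-i,-u)$ conjugates $R_\omega$ to $R_{\omega^2}$ and is an isomorphism from
$\Gamma_\omega(D,S)$ to $\Gamma_{\omega^2}(D,S)$.
\end{lem}

\begin{proof}
The CI property says that isomorphic $R$-invariant graphs are isomorphic by an element
of the normaliser of $R$ in $\Sym(\Omega)$, a group of order $|R|\,|\Aut(R)|$. An
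automorphism of $R$ maps $z$ into $Vz$, so $|\Aut(R)|\le|\AGL(V)|$. The maps $\hat F$
with $F\in\AGL(V)$ form a group that normalises $R$ and meets it trivially. Together
with $R$ they therefore generate the normaliser. If $F(u)=Au+b$, then $\hat F$ maps
$\Gamma_\omega(D,S)$ to $\Gamma_\omega(AD,AS+\delta b)$. The statements about $\iota$
follow by substitution.
\end{proof}

We need two known results on finite groups. The first is the elementary abelian case
of~\cite[Theorem~1.1]{Li}. The second is due to Dickson and Mitchell; see~\cite{Bloom}
and~\cite[Tables~8.1--8.4]{BHR}. Recall that $p\ge7$.

\begin{thm}\label{facts}
\leavevmode
\begin{enumerate}
\item Let $Y$ be a primitive group containing a regular elementary abelian $p$-group.
Either $Y$ is affine, or $Y$ has a unique minimal normal subgroup $T^s$ acting
coordinatewise on a set $\Delta^s$, where $T$ is non-abelian simple, and
$T=\Alt(\Delta)$ or $|\Delta|=p$.
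\item An irreducible subgroup of $\GL_2(p)$ of order divisible by $p$ contains
$\SL_2(p)$. An irreducible subgroup of $\GL_3(p)$ of order divisible by $p$ either
contains $\SL_3(p)$, or preserves a conic and acts on its $p+1$ points as $\PSL_2(p)$
or $\PGL_2(p)$.
\end{enumerate}
\end{thm}

We also use Scott's lemma: a subdirect product of non-abelian simple groups is a direct
product of diagonal subgroups with disjoint supports. Finally, any homomorphic image of
$R$ in $\PGL_2(p)$ fixes a point of the projective line. Indeed, a nontrivial
$p$-subgroup fixes exactly one point, and $3\nmid p+1$.

In the rest of this section we arrange for two regular subgroups to share a chain of
invariant partitions with prime steps. This approach was developed by
Muzychuk~\cite{Muz99} for cyclic groups.

\begin{notn}\label{notn2}
Let $k=3$ and $S\notin\{\emptyset,V\}$, and suppose that
$\Gamma_\omega(D,S)\cong\Gamma_\omega(D',S')$. For an isomorphism $\phi$ from the first
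graph to the second, put
\[
R'=\phi^{-1}R\phi,\qquad V'=\phi^{-1}V\phi,\qquad
G=\langle R,R'\rangle\le\Aut(\Gamma_\omega(D,S)).
\]
We choose $\phi$ so that $|G|$ is as small as possible.
\end{notn}

Then $G=\langle R,g^{-1}R'g\rangle$ for every $g\in G$. So anything that is preserved
both by $R$ and by some $G$-conjugate of $R'$ is preserved by $G$. We refer to this as
\emph{minimality}.

A Sylow $p$-subgroup of $G$ containing $V$ has orbits $\Omega_0,\Omega_1,\Omega_2$ and
contains a conjugate of $V'$. By minimality, $G$ permutes the sets $\Omega_i$
cyclically, and they are also the orbits of $V'$. Every subgroup of $V$ is normal in
$R$. Hence each $G$-invariant partition refining $\{\Omega_0,\Omega_1,\Omega_2\}$
consists of the orbits of a subgroup of $V$, and likewise of a subgroup of $V'$.

Fix a maximal chain of such partitions, and let $\mathcal B\prec\mathcal C$ be
consecutive terms. Let $K$ be the kernel of $G$ on $\mathcal C$, and let $L\le V$ and
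$L'\le V'$ have orbit partition $\mathcal C$. For $C\in\mathcal C$, the stabiliser
$G_C$ induces a primitive group $Y_C$ of degree $p^j$, with $j\le3$, on the blocks of
$\mathcal B$ in $C$. The groups $L$ and $L'$ induce regular elementary abelian
subgroups $L_C$ and $L'_C$ of $Y_C$.

\begin{lem}\label{affine}
Each $Y_C$ is affine.
\end{lem}

\begin{proof}
Suppose not, and apply Theorem~\ref{facts}(1). We have $s\le3<p$, and
$|N_{\Sym(\Delta)}(T):T|$ is prime to $p$, so all $p$-elements of $Y_C$ lie in $T^s$.
The projections of $L_C$ to the $s$ factors are abelian and transitive on $\Delta$.
They are therefore regular, and $L_C$ is their product. The same holds for $L'_C$.

The regular elementary abelian subgroups of $T$ are conjugate in $T$. For $|\Delta|=p$
this is Sylow's theorem. For $T=\Alt(\Delta)$, they are conjugate in $\Sym(\Delta)$, and
each is normalised by a $(|\Delta|-1)$-cycle, which is odd.

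Let $N$ be generated by the $p$-elements of $K$. It contains $L$ and $L'$ and induces
$T^s$ on each $C$. By Scott's lemma, the group induced by $N$ on $\mathcal B$ is a
direct product of diagonal copies of $T$. After conjugating $R'$ by an element of $N$,
the groups $L$ and $L'$ have the same projection to each copy. Then $L_C=L'_C$ for all
$C$. By minimality $G$ preserves the family $(L_C)$, so $L_C$ is normal in $Y_C$, a
contradiction.
\end{proof}

\begin{lem}\label{prime}
Each $Y_C$ has degree $p$.
\end{lem}

\begin{proof}
Let $T_C$ be the translation subgroup of $Y_C$. The linear group $Y_C/T_C$ is
irreducible on $T_C$.

Suppose that $j=3$, so that $\mathcal C=\{\Omega_0,\Omega_1,\Omega_2\}$, and write
$T_i=T_{\Omega_i}$. Let $N\trianglelefteq G$ consist of the elements of $K$ that induce
a member of $T_i$ on each $\Omega_i$. Some nontrivial element of $T_0$ commutes with the
regular abelian group induced by $V$, and so is induced by some $v\in V$. Since $z$
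normalises $\langle v\rangle$, we have $v\in N$. By irreducibility, $N$ induces all of
$T_i$ on $\Omega_i$. The kernel of $N$ on $\Omega_1$ induces $1$ or $T_2$ on $\Omega_2$,
and the second possibility would give $S\in\{\emptyset,V\}$. Conjugating by $z$, we see
that $N$ is faithful on each $\Omega_i$. Thus $G$ acts irreducibly on $N\cong\F^3$.

If $p\nmid|G:C_G(N)|$, then $V$ and $V'$ centralise $N$. So $V=N=V'$ and $G$ acts on $N$
by scalars, a contradiction. Otherwise, by Theorem~\ref{facts}(2), $G$ is transitive
either on all projective points of $N$ or on the points of a conic. Each of $R$ and $R'$
fixes a point of this orbit. (In the first case, take an eigenvector of $z$ in
$C_N(V)$.) By minimality $G$ fixes a point, again a contradiction.

Now suppose that $j=2$. The other step of the chain has degree $p$, so $G/K$ is soluble
by Lemma~\ref{affine}. Assume first that $p$ divides $|Y_C/T_C|$. Let $N$ be the group
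induced by the last term of the derived series of $G$ on the pairs $(C,\ell)$, where
$\ell$ is a subgroup of order $p$ in $T_C$. By Theorem~\ref{facts}(2) and Scott's lemma,
$N$ is a nontrivial direct product of copies of $\PSL_2(p)$. The normaliser in $R$ of a
copy acts on it through $\PGL_2(p)$, and so normalises one of its Sylow $p$-subgroups.
Hence $R$ normalises a Sylow $p$-subgroup of $N$, and similarly so does $R'$. By Sylow's
theorem and minimality $G$ normalises one, which is impossible.

So $p\nmid|Y_C/T_C|$. Let $\Lambda$ be the set of pairs consisting of a block $C$ and an
ordered basis of $T_C$. If $P\ge V$ is a Sylow $p$-subgroup of $G$, then $P=VP_C$ and
$P_C$ centralises $T_C$. Thus $P$ has the same orbits on $\Lambda$ as $V$, and as any
conjugate of $V'$ in $P$, and each orbit contains at most one basis of $T_C$. By
minimality $G$ permutes these orbits, and $V$ and $V'$ fix all of them. The groups $R$
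and $R'$ induce $3$-groups on the set of orbits. By Sylow's theorem and minimality, so
does $G$. An element of $G_C$ that fixes every orbit centralises $T_C$, so $Y_C/T_C$ is
a $3$-group. But $3$-subgroups of $\GL_2(p)$ are diagonalisable, as $p\equiv1\pmod3$.
\end{proof}

\begin{defn}
A permutation of $\F^3$ is \emph{triangular}, with \emph{multipliers}
$(a,b,c)\in(\F^*)^3$, if it has the form
\[
(t,x,y)\mapsto(at+\mathrm{const},\ bx+g(t),\ cy+h(t,x))
\]
for arbitrary functions $g$ and $h$. It is \emph{unitriangular} if $a=b=c=1$. A
permutation $f$ of $\Omega$ is (uni)triangular if $f(i,u)=(i,f_i(u))$ with each $f_i$
(uni)triangular. We write $a_i,b_i,c_i,g_i,h_i$ for the data of $f_i$, and $\bar f_i$
for the map that $f_i$ induces on the first two coordinates. The unitriangular
permutations of $\Omega$ form a $p$-group $U$, which is normalised by $z_\eta$ and by
every triangular permutation.
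\end{defn}

\begin{cor}\label{triangular}
Use Notation~\ref{notn2} and fix a maximal chain as above. After replacing $(D,S)$ and
$(D',S')$ by equivalent pairs, the following hold. The chain is given by the cosets of
$0$, the $y$-axis, the plane $t=0$, and $V$. The group $Q=G\cap U$ is the unique Sylow
$p$-subgroup of $G$. For some $\eta\in\{\omega,\omega^2\}$ there is a triangular
isomorphism $f\colon\Gamma_\omega(D,S)\to\Gamma_\eta(D',S')$ with
$f^{-1}R_\eta f\le G$.
\end{cor}

\begin{proof}
By Lemma~\ref{prime}, a linear change of coordinates gives the stated chain. By
Lemma~\ref{affine}, $Y_C\le\AGL_1(p)$ with translation group $L_C=L'_C$ at every step.
So an element of $G$ that fixes $\Omega_i$ has triangular form there, except that $b$
may depend on $t$, and $c$ on $(t,x)$. A $p$-element has multipliers $1$ at each point
that it fixes. Composing with translations, we deduce that every $p$-subgroup of $G$
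containing $V$ lies in $U$. Thus $Q$ is a Sylow $p$-subgroup, and after multiplying
$\phi$ by an element of $G$ we have $V'\le U$.

Compose $\phi$ with a power of $z$, with $\iota$ if necessary, and with a linear map.
We obtain an isomorphism $f$ onto some $\Gamma_\eta(D',S')$ that fixes each $\Omega_i$,
preserves the chain, and satisfies $R'=f^{-1}R_\eta f$. Since $L_C=L'_C$, it too has
triangular form with possibly variable multipliers. They are constant on each $\Omega_i$
because $f^{-1}Vf\le U$. Hence $f$ is triangular. It follows that $R'$ normalises $U$,
so $Q\trianglelefteq G$.
\end{proof}

\section{Classes of differences}\label{sec-classes}

In this section $k=3$. We describe the orbits of $Q$ on pairs, and the way in which $f$
acts on them.

Functions on $\F$ are represented by polynomials of degree less than $p$. If
$\epsilon\ne0$ and $q(x+\epsilon)-q(x)$ is affine, then $\deg q\le2$. A function of
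primed and unprimed variables is \emph{separable} if it is the sum of a function of the
primed variables and a function of the unprimed ones. A vector $d$ is a \emph{period} of
a function $h\colon W\to\F$ on a vector space if $h(u+d)-h(u)$ does not depend on $u$.
The periods form a subspace, on which $h(d)-h(0)$ is linear.

\begin{lem}\label{cauchy}
Suppose that $C$ affinely spans $W$, and that $h'(u+s)-h(u)=r(s)$ for all $u\in W$ and
$s\in C$. Then $h$ and $h'$ are affine with the same linear part $\ell$, and
$r(s)=\ell(s)+h'(0)-h(0)$. If $r$ is constant, then so are $h$ and $h'$.
\end{lem}

\begin{proof}
Differences of elements of $C$ are periods of $h'$, so $h'$ is affine. The rest follows
by substitution.
\end{proof}

In particular, if $r(x'-x)$ is separable, then $r$ is affine.

\begin{defn}
Let $V\le Q\le U$, with $Q$ normalised by $z_\eta$. The \emph{cross classes} of $Q$ are
the orbits on $\Omega_2$ of the stabiliser of $(1,0)$. The \emph{inner classes} are the
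orbits on $\Omega_0$ of the stabiliser of $(0,0)$. We regard both as partitions of $V$.
Deleting the last coordinate gives the \emph{projected classes}, which partition $\F^2$.

For either kind of class, a point $w\in\F^2$ is \emph{$y$-split} if the $p$ points
$(w,y)$ lie in distinct classes. A value $e\in\F$ is \emph{$x$-split} if the $p$ points
$(e,x)$ lie in distinct projected classes.
\end{defn}

The $Q$-orbits on $\Omega_{i+1}\times\Omega_{i+2}$ are given by the conditions
$v-u\in\eta^iX$, where $X$ is a cross class. The inner classes are the basic sets of a
$p$-Schur ring, as in~\cite{HM}. The distinction between split and non-split blocks of
prime size is standard; compare~\cite{Dobson95} and~\cite[Section~3]{Morris}.

\begin{lem}\label{classes}
\leavevmode
\begin{enumerate}
\item If $w$ is not $y$-split, then all points $(w,y)$ lie in one class. If $e$ is not
$x$-split, then all points $(e,x)$ lie in one projected class. The coordinate $t$ is
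either constant on every class or takes all values on every class, and it is constant
on inner classes.
\item Suppose that $e$ is not $x$-split. Either the plane $t=e$ lies in one class, or the
classes meet it in the graphs $y=q(x)+d$, $d\in\F$, where $\deg q\le2$. In the second
case we call $e$ a \emph{graph value}.
\item If $t$ is not constant on the cross classes and some value is $x$-split, then the
projected cross classes are the graphs $x=q(t)+d$, $d\in\F$, where $\deg q\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
Translation along the $y$-axis has order $p$ and centralises $U$, so it permutes the
classes in orbits of length $1$ or $p$. The same argument applies after deleting one or
two coordinates. This gives everything except the bounds on the degree.

For (2), consider the pairs that have one point in the plane $t=0$ and the other in the
plane $t=e$, and satisfy $y'-y=q(x'-x)$. The stabiliser in $Q$ of the two planes is
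transitive on these pairs, so one of its elements increases $x'-x$ by $1$. This element
is unitriangular, so $q(x'-x+1)-q(x'-x)$ is separable. Hence $\deg q\le2$. The proof for
(3) is the same, in the coordinates $(t,x)$.
\end{proof}

\begin{notn}\label{notn3}
We work with the following data.
\begin{itemize}
\item $f\colon\Gamma_\omega(D,S)\to\Gamma_\eta(D',S')$ is a triangular isomorphism.
\item $Q\le\Aut(\Gamma_\omega(D,S))$ and $Q'=fQf^{-1}$ both lie between $V$ and $U$. They
are normalised by $z_\omega$ and $z_\eta$, respectively.
\item The cross classes of $Q$, and those of $Q'$, satisfy two conditions.
\begin{itemize}
\item[(N1)] If some nonzero translation fixes every cross class, then so does
translation along the $y$-axis.
\item[(N2)] If some nonzero linear form is constant on every cross class, then so is $t$.
\end{itemize}
\end{itemize}
\end{notn}

\begin{lem}\label{setup}
For a suitable choice of chain, Corollary~\ref{triangular} gives the situation of
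Notation~\ref{notn3}.
\end{lem}

\begin{proof}
The group $Q=O_p(G)$ does not depend on the chain. For $u,v\in\Omega_{i+2}$ and
$s\in\Omega_{i+1}$, consider the condition that $(s,u)$ and $(s,v)$ lie in one
$Q$-orbit. Requiring it for all $s$ defines a partition $\mathcal L$ of $\Omega$.
Requiring it for some $s$ generates a partition $\mathcal M\succeq\mathcal L$. Both are
$G$-invariant, so we may choose the chain through them. The blocks of $\mathcal L$ are
cosets of the group of translations fixing every cross class. The blocks of
$\mathcal M$ are cosets of the span of the differences within cross classes. This gives
(N1) and (N2) for $Q$. They hold for $Q'$ because $f$ preserves the chain and carries
$\mathcal L$ and $\mathcal M$ to the corresponding partitions for $Q'$.
\end{proof}

The map $f$ sends $Q$-orbits on pairs to $Q'$-orbits. It therefore induces bijections
$X\mapsto X'$ on the cross classes and on the inner classes, and corresponding classes
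split in the same way. We say that an affine map $\alpha(u)=Au+b$ \emph{imitates} $f$ if
$\alpha(X)=X'$ for every cross class and $AX=X'$ for every inner class. Since $S$ and $D$
are unions of classes, the existence of such a map implies that $(D,S)$ and $(D',S')$ are
equivalent.

\section{More preliminaries}

The vertices $(i+1,\omega^{i+1}u)$ and $(i+2,\omega^{i+2}v)$ have difference
$\omega^i\delta\,m(u,v)$. To study isomorphisms of the form $\hat F$, we therefore need
to know where a function respects the operation $m$.

\begin{defn}
A point $\xi\in W$ is a \emph{centre} of $g\colon W\to\F$ if
\[
g(\xi+\omega s)-g(\xi)=\omega\bigl(g(\xi+s)-g(\xi)\bigr)\quad\text{for all }s\in W.
\]
\end{defn}

The solutions of $m(u,v)=\xi$ are the pairs $(\xi+\omega s,\xi+s)$. So $\xi$ is a centre
if and only if $m(g(u),g(v))=g(\xi)$ whenever $m(u,v)=\xi$. For $W=\F$, this says that
every exponent occurring in $g(\xi+s)-g(\xi)$ is congruent to $1$ modulo $3$.

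\begin{lem}\label{centres}
For every $g\colon W\to\F$ there is an affine function $\tilde g$ such that
$\tilde g(\xi)=g(\xi)$ at every centre $\xi$, and
$\tilde g(d)-\tilde g(0)=g(d)-g(0)$ for every period $d$. If $W=\F$ and $g$ is not
affine, then $g$ has no nonzero period and at most one centre.
\end{lem}

\begin{proof}
A centre $\xi$ satisfies $g(\omega u+(1-\omega)\xi)=\omega g(u)+(1-\omega)g(\xi)$ for all
$u$. Comparing two such identities shows that the difference of two centres is a period.
Extend $d\mapsto g(d)-g(0)$ linearly from the space of periods to $W$, and choose the
constant term to agree with $g$ at one centre, if there is one.
\end{proof}

The next lemma is the point at which ranks $3$ and $4$ behave differently. It fails for
functions with values in $\F^3$.

\begin{lem}\label{pencil}
For every $\gamma\colon\F\to\F^2$ there is an affine map $\tilde\gamma\colon\F\to\F^2$
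such that $\lambda\tilde\gamma(\xi)=\lambda\gamma(\xi)$ whenever $\lambda$ is a linear
form and $\xi$ is a centre of $\lambda\gamma$. In particular,
$\lambda\tilde\gamma=\lambda\gamma$ whenever $\lambda\gamma$ is affine.
\end{lem}

\begin{proof}
We may assume that $\gamma(t)=v_0t^n+v_1t^{n-1}+v_2t^{n-2}+\cdots$, with $v_0\ne0$ and
$2\le n<p$. Call $\xi$ \emph{special} if it is a centre of some $\lambda\gamma$ with
$\lambda(v_0)\ne0$. In that case $n\equiv1\pmod3$, and the terms of degrees $n-1$ and
$n-2$ in $\lambda\gamma(\xi+s)$ vanish. Thus
\[
\lambda(v_1)=-n\xi\,\lambda(v_0),\qquad \lambda(v_2)=\tbinom n2\xi^2\lambda(v_0).
\]
A linear dependence among $v_0,v_1,v_2$ now gives a nonzero polynomial of degree at most
$2$ that vanishes at every special point. So there are at most two special points.

Let $\lambda_0\ne0$ vanish on $v_0$. By Lemma~\ref{centres}, some affine function $\ell$
agrees with $\lambda_0\gamma$ at its centres. For a special point $\xi$, the forms
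$\lambda$ such that $\xi$ is a centre of $\lambda\gamma$ make up a subspace. There is a
vector $v_\xi$ with $\lambda_0(v_\xi)=\ell(\xi)$ and $\lambda(v_\xi)=\lambda\gamma(\xi)$
for all these forms. Indeed, if the subspace contains $\lambda_0$, we take
$v_\xi=\gamma(\xi)$, and otherwise we have just two independent linear conditions.
Choose $\tilde\gamma$ with $\lambda_0\tilde\gamma=\ell$ and $\tilde\gamma(\xi)=v_\xi$ at
the special points. The last statement holds because every point is a centre of an
affine function.
\end{proof}

\section{The rank is at least $4$}

As in the non-CI examples of Muzychuk~\cite{Muz03} and Somlai~\cite{Somlai} for
elementary abelian groups, our connection sets are unions of affine subspaces and our
isomorphism is polynomial. Here its degree is $4$ for every $p$.

\begin{prop}\label{rank4}
The group $E(\Z_p^4,3)$ is not a CI-group.
\end{prop}

\begin{proof}
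Write $V=\F\times\F^3$, and put
\[
\gamma(t)=(t^2,t^3,t^4),\qquad F(t,y)=(t,y+\gamma(t)),\qquad
\lambda_\xi(y_2,y_3,y_4)=6\xi^2y_2-4\xi y_3+y_4,
\]
\[
S_0=\{(\xi,y):\lambda_\xi(y)=0\},\qquad S_1=\{(\xi,y):\lambda_\xi(y)=3\xi^4\}.
\]
We have
\[
\lambda_\xi\gamma(t)=(t-\xi)^4+4\xi^3(t-\xi)+3\xi^4,
\]
so $\xi$ is a centre of $\lambda_\xi\gamma$. Hence if $m(u,v)=(\xi,y)$, then
$m(F(u),F(v))=(\xi,y')$ with $\lambda_\xi(y')=\lambda_\xi(y)+3\xi^4$. This shows that
$\hat F$ is an isomorphism from $\Gamma_\omega(\emptyset,\delta S_0)$ to
$\Gamma_\omega(\emptyset,\delta S_1)$.

The set $S_0$ contains the line $y=0$ and the planes $\{\xi\}\times\ker\lambda_\xi$. So
the directions of the lines in $S_0$ span $V$. Along a line on which $\xi$ is not
constant, $\lambda_\xi(y)$ is a polynomial in $\xi$ of degree at most $3$. As $p>4$, no
such line lies in $S_1$, so the directions of the lines in $S_1$ do not span $V$. Thus no
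affine permutation maps $S_0$ to $S_1$, and Lemma~\ref{criterion} applies.
\end{proof}

\section{The multipliers of $f$ do not depend on $i$}

From now on $k=3$. We begin with isomorphisms that commute with $z$. Conditions (N1) and
(N2) are not needed in this section.

\begin{prop}\label{equivariant}
Let $V\le Q\le U$, with $Q$ normalised by $z$. Let $F$ be unitriangular, with data $g$ and
$h$, and suppose that $V\le\hat FQ\hat F^{-1}$. Then some unitriangular affine map
imitates $\hat F$. If $g$ is affine, this map can be chosen to have the same linear part
as $F$ on the first two coordinates.
\end{prop}

\begin{proof}
In this proof we multiply all cross classes by $\delta^{-1}$. This does not affect the
conclusion. We may also compose $F$ on the left with any unitriangular affine map, so we
assume that $F$ fixes $t$.

Write $\approx$ for the relation of lying in the same class of $\hat FQ\hat F^{-1}$. If
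$m(u,v)$ lies in a cross class $X$, then $m(F(u),F(v))\in X'$. Since $m(u,u)=u$, we get
$X'=F(X)$, and
\begin{align}
m(F(u),F(v))&\approx F(m(u,v))&&\text{for cross classes},\label{cross}\\
F(u+d)-F(u)&\approx F(d)-F(0)&&\text{for inner classes}.\label{inner}
\end{align}
We need an affine map $\alpha$ with $\alpha(u)\approx F(u)$ for cross classes and
$\alpha(d)-\alpha(0)\approx F(d)-F(0)$ for inner classes.

\textbf{Case 1. $g$ is affine.} We may assume that $g=0$. By~\eqref{cross}, every
$y$-split point of the cross classes is a centre of $h$. By~\eqref{inner}, every
$y$-split point of the inner classes is a period of $h$. Over other points the last
coordinate does not affect the class. So $\alpha(w,y)=(w,y+\tilde h(w))$ works, with
$\tilde h$ from Lemma~\ref{centres}.

In the remaining cases $g$ is not affine. The $x$-split values of the cross classes are
centres of $g$, so there is at most one. We call it $e_0$ if it exists. The $x$-split
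values of the inner classes are periods of $g$, so $0$ is the only one.

\textbf{Case 2. Neither partition has a graph value.} Put $e_0=0$ if it has not been
defined. Each plane $t=e$ with $e\ne e_0$ lies in one cross class, and each such plane with
$e\ne0$ lies in one inner class. Apply~\eqref{cross} and~\eqref{inner} to points of the
plane $t=e_0$, and apply Lemma~\ref{centres} to $h(e_0,\cdot)$ to obtain $\tilde h$. As in
Case~1, the map $\alpha(t,x,y)=(t,x+g(e_0),y+\tilde h(x))$ works.

Now suppose that there is a graph value $e$. Write $\langle a,a'\rangle$ for $m(a,a')$ if
$e$ belongs to the cross classes, and for $a'-a$ if it belongs to the inner classes. Let
$y=q(x)$ and $y=q'(x)$ describe corresponding classes in the plane $t=e$. Whenever
$\langle t,t'\rangle=e$, we have
\[
q'\bigl(\langle x,x'\rangle+\langle g(t),g(t')\rangle\bigr)-q(\langle x,x'\rangle)
=\langle h(t,x),h(t',x')\rangle\quad\text{for all }x,x'.
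\]
By Lemma~\ref{cauchy}, after rescaling $x$ and $x'$, the functions $h(t,\cdot)$ and
$h(t',\cdot)$ are affine with equal slopes. So
\[
h(t,x)=\beta(t)x+\chi(t),\qquad\text{and}\qquad
\beta(t)=\beta(t')\ \text{ whenever }\langle t,t'\rangle=e.
\]

\textbf{Case 3. There is a graph value, and $\beta$ is not constant.} Then $\beta$ is not
invariant under any nonzero translation. Hence it is invariant under
$e+s\mapsto e+\omega s$ for at most one $e$. So the inner classes have no graph value, and
the cross classes have exactly one, say $e_1$. By~\eqref{inner}, no point $(0,x)$ with
$x\ne0$ is $y$-split for the inner classes. Every unitriangular affine map therefore
satisfies the requirement on inner classes.

Suppose that $e_0$ exists and that $(e_0,x_0)$ is $y$-split for the cross classes. Fix
$t,t'$ with $m(t,t')=e_0$. By~\eqref{cross}, $m(h(t,x),h(t',x'))$ is constant on the line
$m(x,x')=x_0$. This gives $\beta(t)=\beta(t')$ for all such $t,t'$, which is impossible
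since $e_0\ne e_1$. So there is no $y$-split point over $e_0$. Let $\ell$ be an affine
function that agrees with $g$ at $e_1$, and at $e_0$ if it exists. Then
$\alpha(t,x,y)=(t,x+\ell(t),y+h(e_1,x))$ works.

\textbf{Case 4. There is a graph value, and $\beta$ is constant.} Composing $F$ with
$(t,x,y)\mapsto(t,x,y-\beta x)$, we may write $F(t,v)=(t,v+\gamma(t))$, where
$\gamma\colon\F\to\F^2$. Put $\alpha(t,v)=(t,v+\tilde\gamma(t))$, with $\tilde\gamma$ from
Lemma~\ref{pencil}.

For $e\in\F$, let $W_e$ be the span of the vectors $m(\gamma(t),\gamma(t'))-\gamma(e)$
with $m(t,t')=e$. By~\eqref{cross}, adding an element of $W_e$ to a point of the plane
$t=e$ does not change its cross class under $\approx$. A form $\lambda$ vanishes on $W_e$
exactly when $e$ is a centre of $\lambda\gamma$. Hence $\tilde\gamma(e)-\gamma(e)\in W_e$,
as required.

For the inner classes, use instead the span of the vectors
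$\gamma(t+e)-\gamma(t)-\gamma(e)+\gamma(0)$. If $e\ne0$ and $\lambda$ vanishes on this
span, then $\lambda\gamma$ is affine and so equals $\lambda\tilde\gamma$. Thus the span
contains $\tilde\gamma(e)-\tilde\gamma(0)-\gamma(e)+\gamma(0)$ for every $e$,
and~\eqref{inner} completes the proof.
\end{proof}

\begin{prop}\label{straight}
Let $f\colon\Gamma_\omega(D,S)\to\Gamma_\eta(D',S')$ be a triangular isomorphism whose
multipliers do not depend on $i$. Then $(D,S)$ and $(D',S')$ are equivalent.
\end{prop}

\begin{proof}
After composing with a diagonal linear map, we have $f\in U$. Put
\[
P=U\cap\Aut(\Gamma_\omega(D,S)),\qquad z'=f^{-1}z_\eta f\in Uz_\eta.
\]
Both $z$ and $z'$ are automorphisms of $\Gamma_\omega(D,S)$ that normalise $P$.

Suppose that $\eta=\omega$. Then $z'\in Pz$, and by Sylow's theorem $z'$ is conjugate to
$z$ by an element of $P$. Multiplying $f$ by this element makes it commute with $z$.
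Proposition~\ref{equivariant}, applied to $P$, shows that the pairs are equivalent by a
unitriangular affine map.

Now suppose that $\eta=\omega^2$. Then $z_\eta=z\mu$, where $\mu(i,u)=(i,\omega u)$, and
$P\langle z,z'\rangle/P\cong\langle z,\mu\rangle\cong\Z_3^2$. In particular,
$\Gamma_\omega(D,S)$ has an automorphism $\nu\in\mu U$. Then $\mu^{-1}\nu\in U$ is an
isomorphism from $\Gamma_\omega(D,S)$ to $\Gamma_\omega(\omega^{-1}D,\omega^{-1}S)$. By the
previous paragraph there is a unitriangular affine map $\alpha$, with linear part $A$, such
that $\omega\alpha$ preserves $S$ and $\omega A$ preserves $D$. The linear part of
$(\omega\alpha)^p$ is the scalar $\omega$. So $\omega D=D$, and some translate of $S$ is
invariant under multiplication by $\omega$.

We may replace $S$ by this translate, since the corresponding isomorphism lies in $U$. Now
$\Gamma_\omega(D,S)=\Gamma_\eta(D,S)$. The first case, with $\eta$ in the role of $\omega$,
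finishes the proof.
\end{proof}

\section{The multipliers of $f$ depend on $i$}

Throughout this section we use Notation~\ref{notn3} and assume that $f_0,f_1,f_2$ do not
all have the same multipliers. We will show that an affine map imitates $f$. The words
``split'' and ``graph value'' now refer to the cross classes.

We may make triangular linear changes of coordinates independently in the two graphs. The
hypotheses are symmetric between $f$ and $f^{-1}$, so anything that we prove about the shape
of the classes of $Q$ also holds for $Q'$. We write $\pi_t,\pi_x,\pi_y\in Q$ for the elements
$f^{-1}\tau f$, where $\tau$ runs over the three unit translations. These elements commute.

Put $\rho=\omega/\eta$. We will often use the following observation about nonzero scalars:
\begin{equation}\label{star}
\kappa'\eta^{-i}d_{i+1}d_{i+2}=\kappa\omega^{-i}\ \text{ for all }i
\quad\Longrightarrow\quad d_i=\rho^id_0\ \text{ and }\ \kappa'd_0^2=\kappa.
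\end{equation}
To see this, multiply by $d_i$ and use $\rho^3=1$.

\begin{lem}\label{linked}
If $t$ is constant on the cross classes, then the $a_i$ are equal. If there is an $x$-split
value, then the $b_i$ are equal. If there is a $y$-split point, then the $c_i$ are equal.
\end{lem}

\begin{proof}
On a pair in $\Omega_{i+1}\times\Omega_{i+2}$, the element $\pi_y$ adds
$(0,0,c_{i+2}^{-1}-c_{i+1}^{-1})$ to the difference. If there is a $y$-split point, this
vector must be zero. For the other statements, use $\pi_x$ and $\pi_t$ and delete the later
coordinates.
\end{proof}

\begin{lem}\label{innermap}
There is a triangular linear map $A$ with multipliers $(a_0,b_0,c_0)$ that imitates $f$ on
the inner classes. If $g_0$ is affine, then $A$ can be chosen to induce the linear part of
$\bar f_0$.
\end{lem}

\begin{proof}
Write $f_0=A_0F$, with $A_0$ diagonal and $F$ unitriangular. Apply
Proposition~\ref{equivariant} to $F$ and the direct product of the three groups that $Q$
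induces on the sets $\Omega_i$. This product has the same inner classes as $Q$. Multiply the
resulting linear part by $A_0$.
\end{proof}

\begin{lem}\label{paraboloid}
Let $q,q'\colon W\to\F$ have degree $2$, with nondegenerate quadratic parts $q_2,q_2'$. Let
$A(w,y)=(Bw,cy+\ell(w))$ be invertible and linear, with $q_2'(Bw)=cq_2(w)$. For any $d_0$, some
map $A+b$ takes the graph of $q+d$ to the graph of $q'+cd+d_0$ for all $d\in\F$.
\end{lem}

\begin{proof}
The function $q'(Bw+w_0)-cq(w)-\ell(w)$ is affine in $w$. By nondegeneracy it is constant for
a suitable $w_0$. A translation in the last coordinate adjusts the constant.
\end{proof}

When the classes are such graphs and the last multiplier of each $f_i$ is $c$, the map $f$
acts on them by a rule $d\mapsto cd+d_0$. So Lemma~\ref{paraboloid} provides a translate of
$A$ that imitates $f$ on them.

\begin{lem}\label{parabolas}
Suppose that $t$ is not constant on the cross classes and that there is an $x$-split value.
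Then the projected cross classes are parabolas $x=q(t)+d$ with $\deg q=2$. Moreover,
$a_i=\rho^ia_0$ and $\deg g_i\le2$. Every triangular linear map of $\F^2$ with multipliers
$(a_0,b_0)$ has a translate that imitates $f$ on the projected cross classes.
\end{lem}

\begin{proof}
The first statement follows from Lemma~\ref{classes}(3) and (N2). Let $\kappa$ and $\kappa'$
be the leading coefficients for $Q$ and $Q'$. By Lemma~\ref{linked}, the $b_i$ are equal. Up to
an additive constant,
\[
\eta^iq'\bigl(\eta^{-i}(a_{i+2}t'-a_{i+1}t+\mathrm{const})\bigr)
-b_0\,\omega^iq\bigl(\omega^{-i}(t'-t)\bigr)=g_{i+2}(t')-g_{i+1}(t).
\]
So $\deg g_i\le2$. The coefficient of $tt'$ gives
$\kappa'\eta^{-i}a_{i+1}a_{i+2}=b_0\kappa\omega^{-i}$. Now apply~\eqref{star} and
Lemma~\ref{paraboloid}.
\end{proof}

\begin{lem}\label{case0}
If there is no $y$-split point, then an affine map imitates $f$.
\end{lem}

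\begin{proof}
Take $A$ from Lemma~\ref{innermap}. It suffices to find a translate of $A$ that imitates $f$
on the projected cross classes. If $t$ is not constant on them, then either there is only one
class or Lemma~\ref{parabolas} applies.

So suppose that $t$ is constant on them. Then $f$ acts on the values of $t$ by
$e\mapsto a_0e+\mathrm{const}$, and a translate of $A$ does the same. This is enough if no value
is $x$-split. For an $x$-split value $e$, the $b_i$ are equal and $g_2(t+e)-g_1(t)$ is constant,
so $f$ acts on the classes over $e$ by $x\mapsto b_0x+\mathrm{const}$. If there is only one such
value, we adjust the translation in the $x$-direction. If there are at least two, then
Lemma~\ref{cauchy}, applied for each $i$, shows that the $g_i$ are affine with a common slope.
The maps $\bar f_i$ then have a common linear part, and we may assume that $A$ induces it.
\end{proof}

From now on there is a $y$-split point. By Lemma~\ref{linked} we may assume that every $c_i$ is
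$1$. By (N1),
\begin{equation}\label{noradical}
\text{no nonzero translation fixes every cross class.}
\end{equation}
Suppose that a $Q$-orbit on $\Omega_{i+1}\times\Omega_{i+2}$ is given by $y'-y=q(w'-w)$, for
$w'-w$ in some subset of $\F^2$, and that its image under $f$ is given in the same way by $q'$.
For these $w,w'$ we have
\begin{equation}\label{basic}
q'\bigl(\bar f_{i+2}(w')-\bar f_{i+1}(w)\bigr)-q(w'-w)=h_{i+2}(w')-h_{i+1}(w).
\end{equation}
An element of $Q$ satisfies the same equation with $q'=q$. Passing from $i=0$ to general $i$
replaces $q(w)$ by $\omega^iq(\omega^{-i}w)$, and similarly for $Q'$ with $\eta$. We write
$w=(t,x)$ and $w'=(t',x')$, and we put
\[
I=a_{i+2}t'-a_{i+1}t+\mathrm{const},\qquad J=g_{i+2}(t')-g_{i+1}(t),
\]
so that the argument of $q'$ in~\eqref{basic} is $(I,\ b_{i+2}x'-b_{i+1}x+J)$.

\begin{lem}\label{case1}
If $t$ is constant on the cross classes, then an affine map imitates $f$.
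\end{lem}

\begin{proof}
By Lemma~\ref{linked} we may assume that every $a_i$ is $1$. So the $b_i$ are not all equal, and
no value is $x$-split. Replacing $f$ by some $z_\eta^{-j}fz_\omega^j$, we may assume that
$b_1\ne b_2$. The set $\mathcal E$ of graph values is not empty. Let the classes over
$e\in\mathcal E$ be $y=\kappa_ex^2+\varphi_ex+d$. Every other plane $t=e$ is a single class.

On $\Omega_i$ we have $\pi_x(t,x,y)=(t,x+b_i^{-1},y+\sigma_i(t,x))$ for some function $\sigma_i$.
With $\epsilon=b_2^{-1}-b_1^{-1}\ne0$, equation~\eqref{basic} for $\pi_x$ reads
\[
2\kappa_e\epsilon(x'-x)+\kappa_e\epsilon^2+\varphi_e\epsilon=\sigma_2(t+e,x')-\sigma_1(t,x).
\]
The coefficient of $x$ shows that $\kappa_e=\kappa$ does not depend on $e$. Setting $x=x'=0$ and
using Lemma~\ref{cauchy} when $|\mathcal E|\ge2$, we see that $\varphi_e$ is an affine function
of $e$. The same statements hold for $Q'$. The coefficient of $xx'$ in~\eqref{basic} gives
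\begin{equation}\label{kappa}
\kappa'\eta^{-i}b_{i+1}b_{i+2}=\kappa\omega^{-i}.
\end{equation}

Suppose that $\kappa=0$. Then $\kappa'=0$. If the classes over $e$ are mapped to lines of slope
$\varphi'$, then by~\eqref{basic} the functions $h_1(0,\cdot)$ and $h_2(0,\cdot)$ have slopes
$\varphi'b_1-\varphi_e$ and $\varphi'b_2-\varphi_e$. As $b_1\ne b_2$, these slopes determine
$\varphi_e$, which is therefore independent of $e$. Translation by $(0,1,\varphi_e)$ now
contradicts~\eqref{noradical}.

So $\kappa\ne0$. By~\eqref{star}, $b_i=\rho^ib_0$, $\rho\ne1$ and $\kappa'b_0^2=\kappa$. If
$|\mathcal E|=1$, take $A$ from Lemma~\ref{innermap} and apply Lemma~\ref{paraboloid} in the one
plane that is not a class.

Suppose that $|\mathcal E|\ge2$. By adding a multiple of $t$ to $x$ and a multiple of $x$ to $y$,
we make every $\varphi_e$ zero, and we do the same for $Q'$. For $t'-t=\omega^ie$ with
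$e\in\mathcal E$, equation~\eqref{basic} becomes
\[
\kappa'\eta^{-i}(b_{i+2}x'-b_{i+1}x+J)^2-\kappa\omega^{-i}(x'-x)^2+d_{i,e}
=h_{i+2}(t',x')-h_{i+1}(t,x),
\]
with constants $d_{i,e}$. Hence $h_i(t,x)=\mu_ix^2+\beta_i(t)x+\chi_i(t)$, where
\[
\mu_{i+2}=\kappa'\eta^{-i}b_{i+2}(b_{i+2}-b_{i+1})\ne0,\qquad
\frac{\beta_{i+2}(t')}{b_{i+2}}=2\kappa'\eta^{-i}J=\frac{\beta_{i+1}(t)}{b_{i+1}}.
\]
We apply Lemma~\ref{cauchy} three times. First, the $\beta_i$ are constant. Next, $J$ is constant
for each $i$, so the $g_i$ are constant. Finally, the $\chi_i$ are affine with a common slope
$\ell$, and $d_{0,e}=\ell e+\mathrm{const}$. So a translate of $A(t,x,y)=(t,b_0x,y+\ell t)$
imitates $f$ on the cross classes.

Since $\mu_0\ne0$, for every $u\in V$ there is some $v$ with $f_0(v+u)-f_0(v)=Au$. (If the
$x$-coordinate of $u$ is zero, any $v$ will do.) So $A$ imitates $f$ on the inner classes.
\end{proof}

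\begin{lem}\label{case2}
If $t$ is not constant on the cross classes and there is an $x$-split value, then an affine map
imitates $f$.
\end{lem}

\begin{proof}
We may assume that every $b_i$ is $1$. By Lemma~\ref{parabolas}, $a_i=\rho^ia_0$. So $\rho\ne1$
and $\epsilon=a_2^{-1}-a_1^{-1}\ne0$. Let $C$ be a projected cross class whose points are
$y$-split. It is a parabola, so it affinely spans $\F^2$. The classes over $C$ have the form
$y=r_C(t)+d$.

The element $\pi_x$ adds $1$ to $x$ on every $\Omega_i$. By~\eqref{basic} and Lemma~\ref{cauchy},
it acts on $\Omega_1$ as a translation. Let $\pi_t$ add $\sigma_i(w)$ to $y$ on $\Omega_i$. Then
\[
r_C(t'-t+\epsilon)-r_C(t'-t)=\sigma_2(w')-\sigma_1(w)\qquad(w'-w\in C).
\]
By Lemma~\ref{cauchy}, $\sigma_1$ and $\sigma_2$ are affine with a common linear part. This linear
part does not involve $x$, because $\pi_t$ commutes with $\pi_x$. Therefore
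$r_C(t+\epsilon)-r_C(t)$ is an affine function of $t$ that does not depend on $C$. Up to
constants, the $r_C$ are thus a single polynomial of degree at most $2$.

By adding a linear form in $(t,x)$ to $y$, we make every $r_C$ constant, and we do the same for
$Q'$. Equation~\eqref{basic} and Lemma~\ref{cauchy} now show that the $h_i$ are constant.

The map $f_0$ is polynomial of degree at most $2$. Let $A$ be its homogeneous linear part. Since
$f_0(u/2)-f_0(-u/2)=Au$, the map $A$ imitates $f$ on the inner classes. By Lemma~\ref{parabolas},
a translate of $A$ imitates $f$ on the projected cross classes. Taking its last coordinate to be
$y+h_2-h_1$ completes the proof.
\end{proof}

\begin{lem}\label{case3}
If $t$ is not constant on the cross classes and there is no $x$-split value, then an affine map
imitates $f$.
\end{lem}

\begin{proof}
There is one projected cross class. So the cross classes are graphs $y=q(t,x)+d$, and $q$ has
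degree at most $2$ in $x$. Some $\pi\in Q$ increases $t'-t$ by $1$ on $\Omega_1\times\Omega_2$.
The coefficient of $xx'$ in~\eqref{basic} for $\pi$ shows that the coefficient $\kappa$ of $x^2$
in $q$ does not depend on $t$. The same holds for $q'$, and~\eqref{kappa} is valid.

We will choose coordinates so that $g_0$ is constant, $q$ and $q'$ have degree $2$, and their
quadratic parts are nondegenerate and satisfy $q_2'(a_0t,b_0x)=q_2(t,x)$. Lemmas~\ref{innermap}
and~\ref{paraboloid} then give the result.

\textbf{Case 1. $\kappa\ne0$.} By~\eqref{star}, $b_i=\rho^ib_0$ and $\kappa'b_0^2=\kappa$. Write
$q=\kappa(x-\varphi(t))^2+\psi(t)$, and similarly for $q'$. Put
$\Phi=\omega^i\varphi(\omega^{-i}(t'-t))$ and $\Phi'=\eta^i\varphi'(\eta^{-i}I)$. The coefficients
of $x'$ and $x$ in~\eqref{basic} show that
\begin{equation}\label{linear}
J-\Phi'+b_{i+1}\Phi\ \text{ depends only on }t',\qquad
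J-\Phi'+b_{i+2}\Phi\ \text{ depends only on }t.
\end{equation}
The corresponding statement for $\pi$ shows that $\varphi(t'-t+1)-\varphi(t'-t)$ is separable. So
$\deg\varphi\le2$, and likewise $\deg\varphi'\le2$.

We claim that $\varphi$ is affine. If $\rho\ne1$, then subtracting the expressions
in~\eqref{linear} shows that $\Phi$ is separable, which proves the claim. If $\rho=1$, then
$\Phi'-b_0\Phi$ is separable. If $\varphi$ had degree $2$, the coefficient of $tt'$
and~\eqref{star} would then make the $a_i$ equal. Since the $b_i$ and $c_i$ are also equal, this
contradicts the assumption of this section.

By symmetry $\varphi'$ is affine too, so we can change coordinates to make $\varphi=\varphi'=0$.
By~\eqref{linear}, $J$ is constant, so the $g_i$ are constant. The same is true for $\pi$. Setting
$x=x'=0$ in~\eqref{basic} for $\pi$ gives $\deg\psi\le2$, and~\eqref{noradical} gives
$\deg\psi=2$. Similarly $\deg\psi'=2$. The coefficient of $tt'$ in~\eqref{basic}, together
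with~\eqref{star}, shows that the leading coefficients satisfy $\psi_2'a_0^2=\psi_2$, as required.

\textbf{Case 2. $\kappa=0$.} Then $\kappa'=0$. Write $q=\varphi(t)x+\psi(t)$. The coefficient of
$x$ in~\eqref{basic} for $\pi$ shows that $\varphi(t+1)-\varphi(t)$ is constant. So $\varphi$ is
affine, and it is not constant by~\eqref{noradical}. We may therefore assume that
\[
q=tx+\psi(t),\qquad q'=tx+\psi'(t).
\]
The coefficients of $tx'$ and $t'x$ in~\eqref{basic} give
$a_{i+1}b_{i+2}=a_{i+2}b_{i+1}=\rho^{-i}$. So $b_i/a_i$ is independent of $i$, and
by~\eqref{star} we have $a_i=\rho^ia_0$, $b_i=\rho^ib_0$ and $a_0b_0=1$. Hence $\rho\ne1$, that
is, $\eta=\rho=\omega^{-1}$. After a diagonal change of coordinates in the second graph,
$a_i=b_i=\omega^{-i}$.

In~\eqref{basic} put $x=x'=0$, $t=\omega^{i+1}s$ and $t'=\omega^{i+2}s'$. Then
$I=s'-s+\mathrm{const}$, and for each $i$ the function
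\begin{equation}\label{last}
IJ+\omega^{-2i}\psi'(\omega^iI)-\psi(\omega^2s'-\omega s)
\end{equation}
is separable. Let $n$ be the largest of $\deg\psi$, $\deg\psi'$ and the numbers $1+\deg g_i$, and
suppose that $n\ge3$. Let $\psi_n$ and $\psi'_n$ be the coefficients of degree $n$, and let
$\gamma_i$ be the coefficient of $s^{n-1}$ in $g_i(\omega^is)$. For $0<j<n$, the coefficient of
$s^j(s')^{n-j}$ in~\eqref{last} vanishes. This gives
\[
(-1)^j\binom nj\bigl(\omega^{(n-2)i}\psi'_n-\omega^{2n-j}\psi_n\bigr)=
\begin{cases}
\gamma_{i+2}&\text{if }j=1,\\
\gamma_{i+1}&\text{if }j=n-1,\\
0&\text{otherwise.}
\end{cases}
\]
We claim that $\psi_n=\psi'_n=0$. This is automatic if $n=p$. If $5\le n<p$, compare $j=2$ with
$j=3$. If $n=4$, take $j=2$ and vary $i$. If $n=3$, equate the two expressions for
$\gamma_{i+2}$ to get $(1+\omega)\omega^i\psi_3'=(\omega+\omega^2)\psi_3$, and again vary $i$.
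This proves the claim. It follows that every $\gamma_i$ is zero, contrary to the choice of $n$.

So $n\le2$. By adding multiples of $t$ to $x$ and to $y$, we make $\psi$ and $\psi'$ constant. The
$g_i$ remain affine. Let $\gamma_i$ be the slope of $g_i(\omega^is)$. The coefficient of $ss'$
in~\eqref{last} gives $\gamma_{i+1}+\gamma_{i+2}=0$ for all $i\in\Z_3$, so every $\gamma_i$ is
zero. Thus $g_0$ is constant, $q_2=q_2'=tx$ and $a_0=b_0=1$, as required.
\end{proof}

All cases have now been covered, and we can prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Subgroups of CI-groups are CI-groups. So Proposition~\ref{rank4} deals with all $k\ge4$, and it
remains to treat $k=3$. Suppose that $\Gamma_\omega(D,S)\cong\Gamma_\omega(D',S')$. By
Lemma~\ref{criterion}, we must show that the two pairs are equivalent.

Suppose first that $S=\emptyset$. The components of the graph have order prime to $3$, so
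$S'=\emptyset$. Hence $\Cay(V,D)\cong\Cay(V,D')$, and the pairs are equivalent because $\Z_p^3$ is
a CI-group~\cite{Dobson95}. The case $S=V$ follows by taking complements.

Otherwise, Lemma~\ref{setup} puts us in the situation of Notation~\ref{notn3}. If the multipliers
of $f$ do not depend on $i$, then Proposition~\ref{straight} applies. If they do, then one of
Lemmas~\ref{case0}, \ref{case1}, \ref{case2} and~\ref{case3} gives an affine map that
imitates~$f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
If $M$ has rank at least $4$, then $E(M,3)$ contains $E(\Z_p^4,3)$ for some $p$, so it lies in no
CI-group. The group in Theorem~\ref{LLP} has derived subgroup $M$. If its order has only two prime
divisors, then $H=1$ and $M=\Z_p^k$. Both statements now follow from Theorem~\ref{main}.
\end{proof}

Our results leave open whether $E(M,3)$ is a CI-group when $M$ has rank at most $3$ and more than
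one prime divisor. In that situation the multipliers belonging to one prime can depend on the
coordinates belonging to another, so Corollary~\ref{triangular} does not carry over directly.

\end{document}
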